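\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Hyp{\mathbb{H}^3}
\def\Hbar{\overline{\mathbb{H}}{}^3}
\def\Sinf{S^2_\infty}
\def\PSL{PSL_2(\C)}
\def\para{\mathcal{P}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Thurston's Smearing Construction and Maximal Volume\\ Solutions to the Hyperbolic Gluing Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo, Tillmann and Yang that the hyperbolic gluing equations of any triangulation with essential edges recover the geometry of a closed, oriented, hyperbolic $3$--manifold. The ingredients are the cocycle identity for volume, Thurston's smearing construction and the maximality of the regular ideal tetrahedron. Neither volume rigidity nor Mostow rigidity is assumed. Instead, we obtain volume rigidity from an argument that needs no boundary map.
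\end{abstract}


\section{Introduction}

Thurston's hyperbolic gluing equations \cite{Th} express that ideal tetrahedra close up around the edges of a triangulation. They were designed for cusped manifolds, but make sense for any closed, connected, oriented $3$--manifold $M$ with a (possibly semi-simplicial) triangulation. A \emph{solution} labels the edges of each tetrahedron by numbers in $\C\setminus\{0,1\}$ according to three rules:
\begin{enumerate}[(a)]
\item within a tetrahedron, opposite edges carry equal labels;
\item if the vertices $(a,b,c,d)$ of a tetrahedron are positively ordered, then the labels of $ab,$ $ac,$ $ad$ have the form $z,$ $\frac{1}{1-z},$ $\frac{z-1}{z}$; and
\item the labels around any edge of $M$ have product $1.$
\end{enumerate}
(The other cyclic order in (b) amounts to reversing the orientation of $M.$) The solutions form the \emph{parameter space} $\para(M).$ A solution $Z$ prescribes the shape of an ideal tetrahedron for each tetrahedron of $M,$ and $\vol(Z)$ is the total signed volume of these shapes.

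An edge is \emph{essential} unless it is a null-homotopic loop. When every edge is essential, developing the shapes over the universal cover gives a representation $\rho_Z\co\pi_1(M)\to\PSL.$ Our purpose is to give a simpler proof of the following result, which is Theorem 1.1 of \cite{LTY}.

\begin{theorem}[Luo--Tillmann--Yang]\label{thm:main}
Suppose that a closed, oriented, hyperbolic $3$--manifold $M$ is triangulated so that every edge is essential. Then some $Z\in\para(M)$ satisfies $\vol(Z)=\vol(M).$ For every solution $Z$ of this volume, $\rho_Z$ is discrete and faithful, and $\Hyp/\rho_Z(\pi_1(M))$ is isometric to $M.$
\end{theorem}

In \cite{LTY}, the solution is found by spinning, and its volume is computed from a limit of straight maps and Luo's continuity theorem \cite{Lu}. We choose the ideal vertices directly, as does T.~Yang \cite{Ya}, who points to a similar construction in \cite{KKM}. The volume is then given by a chain homotopy. This is a variant of an argument of Neumann and J.~Yang (\cite{NY}, Section 4), and we claim little novelty for it.

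The substance of the theorem is its last sentence. In \cite{LTY} this is deduced from two quoted results, volume rigidity and Mostow rigidity. We prove what is needed of both:

\begin{theorem}[Gromov--Thurston--Goldman; see \cite{Du}, Section 6]\label{thm:rigid}
Let $M=\Hyp/\Gamma$ be as above. A representation $\rho\co\Gamma\to\PSL$ with $\vol(\rho)=\vol(M)$ is conjugate in $\PSL$ to the inclusion of $\Gamma.$
\end{theorem}

We know of three earlier approaches. Dunfield \cite{Du}, following Thurston and Toledo, extends an equivariant map measurably to the sphere at infinity, shows that the extension preserves almost all regular ideal tetrahedra, and then identifies it with a M\"obius transformation (see also \cite{Fr}). Bucher, Burger and Iozzi \cite{BBI} also work with a measurable boundary map, which they control by continuous bounded cohomology. Francaviglia and Klaff \cite{FK} use the barycentric maps and the Jacobian estimate of Besson, Courtois and Gallot \cite{BCG}. The recent proofs of Mostow rigidity in \cite{Sc, Xu} start from two closed hyperbolic manifolds, and so presuppose the discreteness that is at issue here.

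Our proof borrows two devices from the Gromov--Thurston argument (\cite{Th}, Chapter 6). One is smearing, in a discrete form as in \cite{BP}, Chapter C. The other is that repeatedly completing regular ideal tetrahedra produces a dense set of points. What we believe to be new is Lemma~\ref{lem:good} and its use in place of a boundary map. We never show that our equivariant map converges at infinity. We normalise it at three points, after which convergence in measure spreads from three vertices of a regular tetrahedron to the fourth. This requires no rate of convergence for volumes, no ergodic theory, no bounded cohomology and no barycentres. Apart from basic hyperbolic geometry and measure theory, we quote only the Lobachevsky--Milnor formula together with its maximum, and the comparison theorem for free resolutions.

Section~\ref{sec:cocycle} collects the properties of signed volume that we use. Section~\ref{sec:smearing} carries out the smearing, and Section~\ref{sec:parameter} translates between solutions and equivariant maps. The proofs of Lemma~\ref{lem:good} and of the two theorems occupy Section~\ref{sec:proofs}.


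\section{The volume cocycle for hyperbolic simplices}
\label{sec:cocycle}

\subsection{Signed volume in the Klein model}

We regard $\Hbar=\Hyp\cup\Sinf$ as the closed unit ball in $\R^3$ by means of the Klein model. Limits of points are taken in this ball, and $|x-y|$ is Euclidean distance. The group $G=\PSL$ acts on $\Sinf=\C\cup\{\infty\}$ by M\"obius transformations, and $\Hyp$ is oriented so that $(\infty,0,1,i)$ is positive. The map $g\mapsto(g\infty,g0,g1)$ is a homeomorphism from $G$ to the space of triples of distinct points of $\Sinf.$ This gives the \emph{three point principle}: if triples $t_n$ and their images $g_nt_n$ converge to triples $t$ and $t'$ of distinct points, then $g_n$ converges to the element of $G$ taking $t$ to $t'.$

A \emph{tetrahedron} in $\Hbar$ is an ordered quadruple $T$ of points, not necessarily distinct. It is \emph{ideal} if they all lie in $\Sinf.$ Let $V(T)$ be the hyperbolic volume of the convex hull of $T,$ signed by the orientation of $T.$ The function $V$ is alternating and $G$--invariant, and reflections change its sign.

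Put $\Lambda(\alpha)=-\int_0^\alpha\ln|2\sin t|\,dt.$ The Lobachevsky--Milnor formula states that
\begin{equation}\label{eq:milnor}
V(\infty,0,1,z)=\Lambda(\arg z)+\Lambda\Big(\arg\frac{1}{1-z}\Big)+\Lambda\Big(\arg\frac{z-1}{z}\Big),
\end{equation}
and this function takes its maximum $v_3>0$ only at $\omega=e^{i\pi/3}$ (\cite{Mi}, Appendix). Since $\Lambda$ is continuous, odd and $\pi$--periodic, the right side tends to $0$ as $z$ tends to $0,$ $1$ or $\infty.$ So $V(\infty,0,1,z)$ is continuous on all of $\Sinf.$ An ideal tetrahedron is \emph{regular} if $V=\pm v_3,$ and is then called \emph{positive} or \emph{negative} according to the sign.

\begin{lemma}\label{lem:volume}
Let $T$ be a positive regular ideal tetrahedron.
\begin{enumerate}[(1)]
\item We have $|V|\le v_3,$ and $\sum_{i=0}^4(-1)^iV(x_0,\ldots,\widehat{x_i},\ldots,x_4)=0$ for all $x_0,\ldots,x_4\in\Hbar.$
\item If $T_n\to T,$ then $V(T_n)\to v_3.$
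\item If the $T_n$ are ideal, their first three vertices converge to those of $T,$ and $V(T_n)\to v_3,$ then $T_n\to T.$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pushing the vertices of a non-flat tetrahedron radially away from an interior point encloses it in an ideal one, so $|V|\le v_3.$ At a generic point, the alternating sum of the signed indicator functions of the five tetrahedra is the degree of the piecewise affine map $\partial\Delta^4\to\R^3$ with vertices $x_i,$ which is zero. Now integrate over $\Hyp.$

(2) Eventually $T_n$ is positively oriented, and each interior point of $T$ eventually lies in $T_n.$ Fatou's lemma gives $\liminf V(T_n)\ge v_3,$ and (1) gives the upper bound.

(3) Write $T=g(\infty,0,1,\omega)$ and, for large $n,$ $T_n=g_n(\infty,0,1,z_n).$ Then $g_n\to g$ by the three point principle. Also $z_n\to\omega,$ because $\omega$ is the only maximum point of the continuous function $V(\infty,0,1,z)$ on the compact space $\Sinf.$
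\end{proof}


\subsection{The volume of cycles and representations}

From now on $M$ is as in Theorem~\ref{thm:main}. We identify its universal cover $\widetilde M$ with $\Hyp$ by an orientation preserving isometry, so that $\pi_1(M)$ becomes a torsion-free, discrete, cocompact subgroup $\Gamma$ of $G.$ Let $N\subset\Hyp$ be the vertex set of the lifted triangulation. It consists of finitely many free $\Gamma$--orbits. As the edges are essential, the four vertices of any tetrahedron of $\widetilde M$ are distinct.

For a set $X,$ let $C_*(X)$ be the real chain complex of the full simplex on $X.$ Thus $C_k(X)$ is spanned by the tuples $(x_0,\ldots,x_k),$ subject to being alternating. Coning to a point shows that $C_*(X)$ is a resolution of $\R.$ No non-trivial element of $\Gamma$ preserves a non-empty finite subset of $N,$ since it would have finite order. Hence $C_*(N)$ is a free $\R\Gamma$--resolution.

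Let $C_*(N)_\Gamma$ be the quotient in which tuples in the same $\Gamma$--orbit are identified. By a \emph{cycle} we mean a $3$--cycle of this quotient. Lifting each tetrahedron of $M,$ ordering its vertices positively and summing gives a cycle $[M].$

Let $\rho\co\Gamma\to G$ be a representation and $u\co N\to\Hbar$ a $\rho$--equivariant map. Such a map may be prescribed freely on orbit representatives. By Lemma~\ref{lem:volume}(1), the formula $V_u(T)=V(u(T))$ defines a linear function on $C_3(N)_\Gamma$ that vanishes on boundaries. When $\rho$ and $u$ are the inclusions, we simply write $V.$

\begin{lemma}\label{lem:cycles}
With this notation:
\begin{enumerate}[(1)]
\item every cycle is homologous to a multiple of $[M]$;
\item the number $\vol(\rho):=V_u[M]$ does not depend on the $\rho$--equivariant map $u$; and
\item $V[M]=\vol(M).$
\end{enumerate}
\end{lemma}

\begin{proof}
We use the comparison theorem (\cite{Br}, Section I.7): any two equivariant, augmentation preserving chain maps from a free $\R\Gamma$--resolution of $\R$ to another $\R\Gamma$--resolution are equivariantly homotopic, and if the target is also free, they are equivariant homotopy equivalences.

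(1) The cellular chain complex of the contractible space $\widetilde M$ is a free resolution. Sending each cell to its tuple of vertices is therefore an equivariant homotopy equivalence to $C_*(N).$ It identifies $H_3(M;\R)$ with $H_3(C_*(N)_\Gamma),$ and the fundamental class with $[M].$

(2) Let $\Gamma$ act on $C_*(\Hbar)$ through $\rho.$ Two choices $u,u'$ induce equivariantly homotopic chain maps $C_*(N)\to C_*(\Hbar).$ So $u[M]-u'[M]$ is a boundary in $C_*(\Hbar)_\Gamma,$ and $V$ vanishes on it.

(3) Map each simplex of $\widetilde M$ to the geodesic simplex with the same vertices, using barycentric coordinates in the hyperboloid model. The resulting map is equivariant, and is equivariantly homotopic to the identity along geodesics. So it covers a map $M\to M$ of degree one. The pull-back of the volume form thus has integral $\vol(M),$ and integrating one tetrahedron at a time gives $V[M].$
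\end{proof}

Taking $u$ with values in $\Hyp$ and extending it by geodesic simplices shows that $\vol(\rho)$ is the usual signed representation volume.


\section{Thurston's smearing construction}
\label{sec:smearing}

In this section, $\rho\co\Gamma\to G$ is a representation with $\vol(\rho)=\vol(M).$ Fix any $\rho$--equivariant map $u\co N\to\Sinf.$ By Lemma~\ref{lem:cycles}, the functions $V_u$ and $V$ agree on $[M],$ and hence on all cycles.

Choose a vertex $v\in N$ and a bounded Borel set $D\subset\Hyp$ meeting each $\Gamma$--orbit exactly once. Define $\pi\co\Hyp\to N$ by sending $\gamma D$ to $\gamma v$ for each $\gamma\in\Gamma.$ This map is equivariant and moves points by a bounded hyperbolic distance. In particular, $x_n\to\xi\in\Sinf$ implies $\pi(x_n)\to\xi.$ We will study the $\rho$--equivariant step function
$$f=u\circ\pi\co\Hyp\to\Sinf.$$

Let $\Omega\subset G$ be a Borel fundamental domain for left multiplication by $\Gamma,$ and let $dg$ be the Haar measure giving $\Omega$ mass one. Since $G$ is unimodular, the integral over $\Omega$ of a left $\Gamma$--invariant function is unchanged by the substitution $g\mapsto gh,$ for any $h\in G.$ \emph{Convergence in measure} will always refer to functions of $g\in\Omega.$

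\begin{proposition}\label{pro:smear}
If tetrahedra $T_n$ with vertices in $\Hyp$ converge to a positive regular ideal tetrahedron $T,$ then $V(f(gT_n))\to v_3$ in measure.
\end{proposition}

\begin{proof}
Fix a reflection $r$ of $\Hyp$ and set
$$s_n=\int_\Omega\big(\pi(gT_n)-\pi(grT_n)\big)\,dg\ \in\ C_3(N)_\Gamma.$$
This is a finite sum, because the tuples in $N$ of a given length and bounded diameter fall into finitely many $\Gamma$--orbits. Each face $F$ of $T_n$ is fixed by some reflection $r',$ so $rF=hF$ with $h=rr'\in G.$ Hence $\int_\Omega\pi(gF)\,dg=\int_\Omega\pi(grF)\,dg$ in $C_2(N)_\Gamma,$ and $s_n$ is a cycle. The equality $V_u(s_n)=V(s_n)$ reads
$$\int_\Omega\big(V(f(gT_n))-V(f(grT_n))\big)\,dg=\int_\Omega\big(V(\pi(gT_n))-V(\pi(grT_n))\big)\,dg.$$
For each $g,$ we have $\pi(gT_n)\to gT$ and $\pi(grT_n)\to grT.$ These limits are regular, the first positive and the second negative. By Lemma~\ref{lem:volume}(2) and bounded convergence, the right side tends to $2v_3.$ As $|V|\le v_3,$ the non-negative function $v_3-V(f(gT_n))$ must have integral tending to zero.
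\end{proof}

We now normalise $f$ at three points. Fix sequences $a_n\to\infty,$ $b_n\to0$ and $c_n\to1$ in $\Hyp,$ the limits being points of $\Sinf.$ Let $A_n(g)\in G$ take $f(ga_n),$ $f(gb_n),$ $f(gc_n)$ to $\infty,$ $0,$ $1$ when these three points are distinct, and let $A_n(g)$ be the identity otherwise. This is a Borel function of $g.$ Call a sequence $x_n$ in $\Hyp$ with limit $\xi\in\Sinf$ \emph{good} if
$$A_n(g)f(gx_n)\to\xi\quad\text{in measure.}$$

\begin{lemma}\label{lem:good}
Every sequence in $\Hyp$ that converges to a point of $\Sinf$ is good.
\end{lemma}

We prove this in Section~\ref{sec:proofs}.


\section{The parameter space}
\label{sec:parameter}

\subsection{Solutions from equivariant maps}

The cross-ratio
$$(a,b;c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}$$
is $G$--invariant and satisfies $(\infty,0;c,d)=d/c.$ Call a map $u\co N\to\Sinf$ \emph{non-degenerate} if it is injective on the vertices of each tetrahedron of $\widetilde M.$ Such a map labels the edge $ab$ of a positively ordered tetrahedron $(a,b,c,d)$ by $(u(a),u(b);u(c),u(d)).$

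\begin{lemma}\label{lem:solution}
If $u$ is non-degenerate and $\rho$--equivariant for some $\rho\co\Gamma\to G,$ then its labels descend to a solution $Z_u\in\para(M),$ and $\vol(Z_u)=\vol(\rho).$
\end{lemma}

\begin{proof}
The labels are $\Gamma$--invariant. To check (a) and (b), move the image of a tetrahedron to $(\infty,0,1,z).$ For (c), list the tetrahedra around an edge $ab$ of $\widetilde M$ as positively ordered quadruples $(a,b,w_i,w_{i+1}),$ with $i$ taken cyclically, and move $u(a),u(b)$ to $\infty,0.$ The labels become $u(w_{i+1})/u(w_i),$ whose product is $1.$ Finally, $\vol(Z_u)$ is by definition the sum of the right side of (\ref{eq:milnor}) over the tetrahedra of $M,$ and this is $V_u[M].$
\end{proof}

\subsection{The associated representation}

We recall how $\rho_Z$ is defined (\cite{Yo}; \cite{LTY}, Section 4.5). Given $Z\in\para(M),$ place the vertices of one tetrahedron of $\widetilde M$ on $\Sinf$ with the prescribed cross-ratio. Continue across faces, noting that three points and a cross-ratio determine a fourth point. By (c), a circuit around an edge returns to the same placement. As the dual $2$--skeleton of $\widetilde M$ is simply connected and vertex links are connected, we obtain a non-degenerate map $u\co N\to\Sinf$ with labels $Z,$ unique up to composition with an element of $G.$

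For $\gamma\in\Gamma,$ the map $u\circ\gamma$ has the same labels, so $u\circ\gamma=\rho_Z(\gamma)\circ u$ for a unique $\rho_Z(\gamma)\in G.$ This defines $\rho_Z$ up to conjugacy. Since $Z=Z_u,$ Lemma~\ref{lem:solution} gives
\begin{equation}\label{eq:same}
\vol(Z)=\vol(\rho_Z).
\end{equation}


\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:good}}

Let $W\subset\Sinf$ be the set of points that are the limit of at least one good sequence. We make three observations.

\smallskip
(i) \emph{The points $\infty,$ $0$ and $1$ lie in $W.$} Choose $d_n\to\omega$ in $\Hyp$ and apply Proposition~\ref{pro:smear} to $T_n=(a_n,b_n,c_n,d_n).$ Outside a set of measure tending to zero, $f(gT_n)$ has non-zero volume and hence distinct vertices. So $a_n,$ $b_n$ and $c_n$ are good by the definition of $A_n.$

\smallskip
(ii) \emph{If three vertices of a regular ideal tetrahedron $T$ lie in $W,$ then every sequence $x_n$ in $\Hyp$ converging to the fourth is good.} Order $T$ so that it is positive and the given three vertices come first. Let $T_n$ consist of good sequences for these three, followed by $x_n.$ Consider the ideal tetrahedra $A_n(g)f(gT_n).$ Their first three vertices converge in measure to those of $T.$ Their volumes equal $V(f(gT_n)),$ and so converge in measure to $v_3$ by Proposition~\ref{pro:smear}. Every subsequence has a further subsequence along which all of this holds almost everywhere. Along it, Lemma~\ref{lem:volume}(3) shows that $A_n(g)f(gx_n)$ converges almost everywhere to the fourth vertex of $T.$ Hence the whole sequence does so in measure.

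\smallskip
(iii) \emph{The set $W$ is closed.} A point $\xi\in\Sinf$ lies in $W$ exactly when
$$e_n(\xi)=\inf_{x\in\Hyp}\Big(|x-\xi|+\int_\Omega|A_n(g)f(gx)-\xi|\,dg\Big)$$
tends to zero. Each $e_n$ is $2$--Lipschitz, so $W$ is the zero set of the continuous function $\limsup_n e_n.$

\smallskip
An equilateral triangle in $\C$ forms a regular ideal tetrahedron with $\infty.$ By inversion in its circumcircle, it also forms one with its centre. So by (i) and (ii), $W$ contains the vertices of the equilateral tiling of $\C$ with edge $[0,1].$ Moreover, if $W$ contains the vertices of an equilateral tiling, then it contains the centres of the tiles. These vertices and centres together are the vertices of an equilateral tiling that is smaller by a factor of $\sqrt3.$ Iterating, we find that $W$ is dense, and (iii) gives $W=\Sinf.$ Every point of $\Sinf$ is a vertex of a regular ideal tetrahedron, so a last application of (ii) proves the lemma. \qed


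\subsection{Proof of Theorem~\ref{thm:rigid}}

We keep the notation of Section~\ref{sec:smearing}. For each $h\in G,$ the sequence $ha_n$ converges to $h\infty,$ and is good by Lemma~\ref{lem:good}. Let $\nu$ be a probability measure on $G$ with the same null sets as Haar measure. Bounded convergence gives
$$\int_G\int_\Omega|A_n(g)f(gha_n)-h\infty|\,dg\,d\nu(h)\to0.$$
Pass to a subsequence along which the integrand tends to zero almost everywhere on $G\times\Omega.$ By Fubini's theorem, we may fix one $g$ for which it tends to zero for almost every $h.$ Writing $B_n=gA_n(g)$ and $k=gh,$ we have
\begin{equation}\label{eq:limit}
B_nf(ka_n)\to k\infty\qquad\text{for almost every }k\in G.
\end{equation}

Let $\gamma\in\Gamma.$ The convergence in (\ref{eq:limit}) holds at both $k$ and $\gamma k$ for almost every $k.$ Choose three such elements $k_1,k_2,k_3$ with the points $k_i\infty$ distinct. Since $f$ is $\rho$--equivariant, $B_n\rho(\gamma)B_n^{-1}$ takes $B_nf(k_ia_n)$ to $B_nf(\gamma k_ia_n).$ These points converge to $k_i\infty$ and $\gamma k_i\infty$ respectively, so the three point principle yields
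\begin{equation}\label{eq:conjugates}
B_n\rho(\gamma)B_n^{-1}\to\gamma\qquad\text{for every }\gamma\in\Gamma.
\end{equation}

To finish, we show that $B_n$ converges. The cocompact group $\Gamma$ contains loxodromic elements $\gamma_1,\gamma_2,\gamma_3$ with distinct attracting fixed points $p_1,p_2,p_3.$ The loxodromic elements form an open subset of $G,$ on which the attracting fixed point varies continuously. By (\ref{eq:conjugates}), each $\rho(\gamma_i)$ is therefore loxodromic, and its attracting fixed point $q_i$ satisfies $B_nq_i\to p_i.$ In particular the $q_i$ are distinct, and the three point principle shows that $B_n$ tends to some $B\in G.$ Now (\ref{eq:conjugates}) gives $B\rho(\gamma)B^{-1}=\gamma$ for all $\gamma\in\Gamma.$ \qed


\subsection{Proof of Theorem~\ref{thm:main}}

Take one vertex from each of the finitely many $\Gamma$--orbits in $N,$ and choose images for them in $\Sinf$ one at a time. At each step avoid the fixed points of the non-trivial elements of $\Gamma$ and the $\Gamma$--orbits of the earlier choices; this excludes only countably many points. Extending by $u(\gamma v)=\gamma u(v)$ gives an injective map $u\co N\to\Sinf,$ which is non-degenerate because each tetrahedron of $\widetilde M$ has four distinct vertices. Both $u$ and the inclusion $N\subset\Hyp$ are equivariant for the inclusion $\Gamma\subset G.$ Lemmas~\ref{lem:solution} and~\ref{lem:cycles} thus give a solution $Z_u$ with
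$$\vol(Z_u)=V_u[M]=V[M]=\vol(M).$$

Now let $Z$ be any solution with $\vol(Z)=\vol(M).$ Then $\vol(\rho_Z)=\vol(M)$ by (\ref{eq:same}), so Theorem~\ref{thm:rigid} provides $B\in G$ with $\rho_Z(\gamma)=B^{-1}\gamma B$ for all $\gamma\in\Gamma.$ Hence $\rho_Z$ is discrete and faithful, and $B$ descends to an isometry from $\Hyp/\rho_Z(\Gamma)$ to $\Hyp/\Gamma=M.$ \qed


\end{document}
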